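\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand\ve{\varepsilon}
\newcommand\ff{\varphi}
\newcommand\de{\delta}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Nm}{\mathrm N}

\begin{document}
\title[Bounded gaps between primes of the form $u^2+Dv^2+1$]{On bounded gaps between primes\\ of the form $u^2+Dv^2+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
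We show that for all but finitely many squarefree integers $D$ there are bounded gaps between the primes of the form $u^2+Dv^2+1$. More precisely, for every $m$ there is a number $H$ such that, for all $D$ outside a finite set, infinitely many intervals of length $H$ contain $m$ such primes. The same holds with any nonzero shift in place of $1$, and for the norm forms of the cyclic fields of any given prime degree. These primes have relative density zero and form a sifted set of dimension greater than one. In such dimensions the extremal quantity of the Goldston--Pintz--Y\i ld\i r\i m method stays bounded, even with the weights of Maynard and Tao. We get around this by constructing the clusters of primes first and choosing the field afterwards. The number of exceptional $D$ is effectively bounded, but we cannot list them, so the single case $D=1$ remains open.
\end{abstract}

\maketitle

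\section{Introduction}\label{sec:intro}

\subsection{The problem of small gaps for the primes of Linnik}
Linnik \cite{Li} proved that infinitely many primes have the form $u^2+v^2+1$. Iwaniec \cite{Iw} showed that if $a\ne0$ and $-D$ is not a square, then the number of primes
\begin{equation}\label{form}
p=u^2+Dv^2+a\qquad(u,v\in\ZZ)
\end{equation}
up to $x$ has order $x/(\log x)^{3/2}$; for an asymptotic formula in the case $D=a=1$ see \cite{JLL}. Although these primes are sparse among all primes, the main additive theorems have been extended to them. For $D=a=1$, Ter\"av\"ainen \cite{Te} solved the ternary Goldbach problem, and Sun and Pan \cite{SP} found arbitrarily long arithmetic progressions. As far as we know, bounded gaps between the primes \eqref{form} have not been established for any pair $D,a$.

The difficulty can be seen in the extremal problem behind the method of Goldston, Pintz and Y\i ld\i r\i m \cite{GPY}. One looks for a nonnegative weight on the integers $n$ under which a $k$-tuple $n+h_1,\dots,n+h_k$ contains many primes on average. Soundararajan \cite{S} observed that for the original weights this average is bounded in $k$. Farkas, Pintz and R\'ev\'esz \cite{FPR} determined its exact maximum, in terms of the first zero of a Bessel function. Zhang \cite{Z} obtained bounded gaps by improving the arithmetic input. Maynard \cite{M1} and Tao enlarged the class of weights, after which the average grows like $\log k$; see \cite{Po,St} for refinements. This growth makes up for the loss of any constant factor. The method therefore applies to well distributed sets of primes of positive relative density \cite{M2}, for example to the primes $u^2+Dv^2$ and to other Chebotarev sets \cite{Th}.

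For the primes \eqref{form} more than a constant factor is lost. Besides sifting $p$ by all primes, one has to sift $p-a$ by the primes which are inert in $\QQ(\sqrt{-D})$, so the sieve has dimension $3/2$. In every dimension greater than one the extremal quantity is bounded in $k$ again, even for the enlarged class of weights (Proposition \ref{p:bound}). Thus a longer tuple does not lead to arbitrarily large clusters.

\subsection{The result and its scope}
We prove that such clusters exist nevertheless. Given $m\ge2$ and $a\neq0$, \emph{there is a number $H$ such that, for all but finitely many squarefree $D$, infinitely many intervals of length $H$ contain $m$ primes of the form \eqref{form}.} The length $H$ does not depend on $D$. This is the quadratic case of Theorem \ref{t:main}, which concerns the sets
\[
\PP(\OO,a):=\{p\text{ prime}:\ p=\Nm(\alpha)+a\text{ for some }\alpha\in\OO\}.
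\]
Here $\OO$ is an order in a cyclic number field of prime degree $\ell$, and $\Nm$ is the norm to $\QQ$. The corresponding sieve has dimension $2-1/\ell$. For suitable fields we also obtain $m$ consecutive primes, all lying in $\PP(\OO,a)$ (Theorem \ref{t:consecutive}).

We expect that there are no exceptional fields, and we do not prove this. The argument bounds their number but not their discriminants, and the exceptional set may depend on $m$ and $a$. In particular, we cannot decide the case of the polynomial $u^2+v^2+1$ itself. Nor do we improve the known bounds for gaps between unrestricted primes.

Several earlier ideas enter the proof. Our weight is a version of that of Maynard and Tao. Pintz \cite{Pi} showed that in this circle of methods all members of the tuple may be required to be almost primes, and that the clusters found then make up a positive proportion of the almost prime tuples. Li and Pan \cite{LP} and Baker and Pollack \cite{BP} kept shifts of the primes almost prime as well. Testing many candidates on one set of primes, so that only few candidates can fail, is the strategy of Gupta and Murty \cite{GM} and of Heath-Brown \cite{HB} for primitive roots; it was combined with bounded gaps in \cite{BP}. The use of auxiliary prime factors to remove the influence of the class group is classical, cf.\ \cite{Be,Iw}.

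The point that needs a new argument is the following. The numbers $p-a$ belonging to a cluster have large prime factors, and the joint distribution of these factors for several $p$ is beyond the range of the sieve. We arrange the proof so that only one shifted prime at a time has its large factors examined, together with the small factors of all of them. A pigeonhole argument then produces one field which suits $m$ members of the cluster.

\subsection{Structure of the paper}
Section \ref{sec:reform} contains the bound for the extremal quantity, and reduces our sieve sums to expectations of independent random variables. In Section \ref{sec:weight} we construct the weight. It yields many clusters of primes $p$ for which the small prime factors of $p-a$ have a small product. No field appears at this stage, and the constants do not depend on the linear forms used. In Section \ref{sec:field} we show that any sufficiently long list of characters contains one which suits $m$ primes of such a cluster. Section \ref{sec:norm} passes from characters to norms and proves the main theorem. Consecutive primes are treated in Section \ref{sec:consecutive}.

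The results quoted in the proofs are all classical. The principal ones are the fundamental lemma of the sieve, the Bombieri--Vinogradov theorem, Weil's bound for character sums and Hasse's norm theorem.

\section{The extremal quantity and a reformulation of the sieve sums}\label{sec:reform}

\subsection{Boundedness in dimension greater than one}
For $\kappa>0$ let $d\mu(t):=t^{\kappa-1}dt/\Gamma(\kappa)$ on $[0,1]$, and put
\[
M_k(\kappa):=\sup_F\ \frac{\sum_{j=1}^k\int\bigl(\int F\,d\mu(t_j)\bigr)^2\prod_{i\ne j}d\mu(t_i)}{\int F^2\prod_{i=1}^k d\mu(t_i)} .
\]
The supremum is over the nonzero real square integrable functions $F$ supported on $t_1+\dots+t_k\le1$. For a sifted set of dimension $\kappa$, the usual formal evaluation of the sieve sums gives this quotient, times a constant independent of $k$, as the average number of elements of the set in a $k$-tuple. If $\kappa=1$ and $F$ depends only on $t_1+\dots+t_k$, we get $k$ times the quotient studied in \cite{FPR}. Without this restriction $M_k(1)=\log k+O(1)$, see \cite{Po}.

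\begin{proposition}\label{p:bound}
If $\kappa>1$, then $M_k(\kappa)\le 1/((\kappa-1)\Gamma(\kappa))$ for all $k$.
\end{proposition}
\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\Bigl(\int F\,d\mu(t_j)\Bigr)^2\le\int_0^1\frac{d\mu(t)}{t}\int t_jF^2\,d\mu(t_j)=\frac1{(\kappa-1)\Gamma(\kappa)}\int t_jF^2\,d\mu(t_j).
\]
Integrate over the other variables, sum over $j$, and use $\sum t_j\le1$.
\end{proof}

This proposition only explains our choice of method and is not used below.

\subsection{Systems of linear forms}\label{sec:systems}
We use the fundamental lemma in the following form, see \cite[Lemma 6.8]{FI}.

\begin{lemma}\label{l:FL}
Let $\kappa\ge1$, $w\ge2$ and $s\ge s_0(\kappa)$. There are real numbers $\lambda_q^\pm$ with $\lambda_1^\pm=1$ and $|\lambda_q^\pm|\le1$, supported on the squarefree $q\le w^s$ whose prime factors are at most $w$, such that for all $n$
\[
\sum_{q\mid n}\lambda_q^-\le\one(n\text{ has no prime factor}\le w)\le\sum_{q\mid n}\lambda_q^+ .
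\]
For every multiplicative $g$ with $0\le g(p)\le\min(\kappa/p,1/2)$ they satisfy
\begin{equation}\label{FL}
\sum_q\lambda_q^\pm g(q)=\bigl(1+O_\kappa(e^{-s})\bigr)\prod_{p\le w}(1-g(p)).
\end{equation}
\end{lemma}

Once and for all we fix an absolute constant $\ve=1/J$, where $J\ge20$ is an integer. We take it so small that the lemma applies with $\kappa=1$ and $s=1/(10\ve)$, and that the factor $1+O(e^{-s})$ in \eqref{FL} then lies in $[3/4,5/4]$.

A \emph{$k$-system} consists of a positive integer $W$ and of $2k$ pairwise non-proportional linear polynomials $L_1,\dots,L_{2k}\in\ZZ[n]$ such that
\begin{itemize}
\item every prime $p\le4k$ divides $W$;
\item each leading coefficient is positive and has the same prime divisors as $W$;
\item each constant term is coprime to $W$.
\end{itemize}
In the application $L_j(n)$, $j\le k$, will be a candidate for a prime, and $L_{k+j}(n)$ will be $L_j(n)-a$ divided by a constant.

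A prime $p\mid W$ divides no value of any $L_i$. For $p\nmid W$ each $L_i$ has one root modulo $p$, and the number $\rho(p)$ of distinct roots satisfies $1\le\rho(p)\le2k<p/2$. For all large $p$ the $2k$ roots are distinct. Given a small $\de>0$ and a large $x$, we write
\begin{gather*}
z:=x^\de,\qquad \eta:=\exp\Bigl(-\frac{\ve}{4\de}\Bigr),\qquad V:=\prod_{p\le z,\ p\nmid W}\Bigl(1-\frac{\rho(p)}p\Bigr),\\
\A:=\{x<n\le2x:\ L_1(n)\cdots L_{2k}(n)\text{ has no prime factor}\le z\}.
\end{gather*}
Note that $V\gg_k(\log x)^{-2k}$. We always assume that $\ve/(4\de)\ge s_0(2k)$.

The following convention matters throughout. The constants in $O_k$, $O_T$ and $\ll_T$ depend only on the indicated parameter. In particular, they depend neither on $\de$ nor on the system. On the other hand, $x$ tends to infinity after all other data have been fixed. So the terms $o(1)$, and the meaning of ``large $x$'', may depend on all these data.

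\subsection{Passing to independent variables}
The symbol $\dd=(d_1,\dots,d_{2k})$ denotes a vector of squarefree positive integers composed of primes in $(z,x]$. We put $d:=d_1\cdots d_{2k}$ and
\[
\A_\dd:=\{n\in\A:\ d_i\mid L_i(n)\text{ for all }i\}.
\]

\begin{lemma}\label{l:count}
Uniformly for squarefree $d\le x^{1-\ve/2}$ we have
\[
|\A_\dd|=\frac{xV}d\bigl(1+O_k(\eta)+o(1)\bigr).
\]
\end{lemma}
\begin{proof}
The divisibility conditions place $n$ in one residue class modulo $d$. We sift this class using Lemma \ref{l:FL} with $\kappa=2k$, $w=z$ and $w^s=x^{\ve/4}$. The density is $g(p)=\rho(p)/p$ for $p\nmid W$, and $g(p)=0$ for $p\mid W$. The remainder is at most $\sum_{q\le x^{\ve/4}}(2k)^{\omega(q)}\ll_k x^{\ve/3}$, which is $o(xV/d)$.
\end{proof}

Let $X_{i,p}$ ($1\le i\le2k$, $z<p\le x$) be independent random variables with values in $\{0,1\}$ and with $\EE X_{i,p}=1/p$. Every function $\Phi$ of these variables has a unique expansion
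\[
\Phi=\sum_\dd c(\dd)\prod_{i=1}^{2k}\prod_{p\mid d_i}X_{i,p},\qquad\text{and then}\qquad \EE\Phi=\sum_\dd\frac{c(\dd)}d .
\]
The \emph{level} of $\Phi$ is the largest $d$ with $c(\dd)\neq0$, and we put $\|\Phi\|:=\sum_\dd|c(\dd)|/d$. By $\Phi(n)$ we mean the value of $\Phi$ at $X_{i,p}=\one(p\mid L_i(n))$. By $\Phi^{(j)}$ we mean the function obtained from $\Phi$ by setting $X_{j,p}=0$ for all $p$. As usual, $\gamma$ is Euler's constant.

\begin{lemma}\label{l:transfer}
Suppose that $\Phi$ has level at most $x^{1/3}$ and that its coefficients are bounded independently of $x$. Then, for $1\le j\le k$,
\begin{align}
\sum_{n\in\A}\Phi(n)&=xV\bigl(\EE\Phi+O_k(\eta\|\Phi\|)+o(1)\bigr),\label{tr1}\\
\sum_{\substack{n\in\A\\ L_j(n)\text{ prime}}}\Phi(n)&=e^\gamma\de\,xV\bigl(\EE\Phi^{(j)}+O_k(\eta\|\Phi\|)+o(1)\bigr).\label{tr2}
\end{align}
\end{lemma}
\begin{proof}
The sum $\sum_\dd1/d=\prod_{z<p\le x}(1+1/p)^{2k}$ stays bounded as $x\to\infty$. The vectors in which two components share a prime contribute $o(1)$ to it, and for them $\A_\dd$ is empty when $x$ is large. So we may restrict to squarefree $d$, and \eqref{tr1} follows from Lemma \ref{l:count}.

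In \eqref{tr2} only vectors with $d_j=1$ contribute, because $L_j(n)>x$. Let $A_j$ be the leading coefficient of $L_j$, and put
\[
Y:=\frac1{\ff(A_j)}\int_{L_j(x)}^{L_j(2x)}\frac{dt}{\log t}\sim\frac W{\ff(W)}\,\frac x{\log x}.
\]
Let $q$ be squarefree and coprime to $W$, and consider a residue class modulo $q$ on which $L_j$ is coprime to $q$. The number of $n\in(x,2x]$ in this class with $L_j(n)$ prime differs from $Y/\ff(q)$ by at most $\Delta(q)$, say, where $\Delta(q)$ is the largest such deviation. The Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK}, together with the Cauchy--Schwarz inequality and the trivial bound $\Delta(q)=O(x/\ff(q))$, gives
\begin{equation}\label{BV}
\sum_{q\le x^{2/5}}(2k)^{\omega(q)}\Delta(q)=o\bigl(x(\log x)^{-2k}\bigr),
\end{equation}
the sum being over such $q$.

For each $\dd$ we sift the set of $n\in(x,2x]$ for which $L_j(n)$ is prime and $d_i\mid L_i(n)$ for all $i$. We use the same weights as in Lemma \ref{l:count}. Modulo a prime $p\le z$, $p\nmid W$, we have to remove the $\rho(p)-1$ roots other than that of $L_j$. So the density is now $g(p)=(\rho(p)-1)/(p-1)\le\rho(p)/p$. All moduli that occur are at most $x^{1/3+\ve/4}\le x^{2/5}$. A given modulus $q$ arises from at most $(2k)^{\omega(q)}$ choices of $\dd$ and of the residue class. By \eqref{BV} the remainders therefore add up to $o(xV)$.

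Since $1-g(p)=(1-\rho(p)/p)(1-1/p)^{-1}$, Mertens' theorem shows that the main term belonging to $\dd$ is
\[
\bigl(1+O_k(\eta)\bigr)\frac{YV}{\ff(d)}\prod_{p\le z,\ p\nmid W}\Bigl(1-\frac1p\Bigr)^{-1}
=\frac{e^\gamma\de\,xV}{d}\bigl(1+O_k(\eta)+o(1)\bigr).
\]
Multiplying by $c(\dd)$ and summing, we obtain \eqref{tr2}.
\end{proof}

\section{Construction of the weight function}\label{sec:weight}

\subsection{The weight attached to the primes}
Let $T\ge160$ be an integer, and let
\[
k:=\Bigl\lfloor\frac{2^T}{240\,T}\Bigr\rfloor,\qquad \de<2^{-T},\qquad R:=x^{1/20}.
\]
In this subsection $r,r_1,\dots,r_k$ run over the squarefree numbers composed of primes in $(z,x]$. We define
\[
y(r):=\sum_{\nu=1}^T2^\nu\,\one\bigl(r\text{ has no prime factor}>x^{2^{-\nu}}\bigr),\qquad
\psi_{i,r}:=\prod_{p\mid r}\frac{1-pX_{i,p}}{p-1},
\]
and
\[
\Lambda:=\sum_{r_1\cdots r_k\le R}\ \prod_{i=1}^ky(r_i)\psi_{i,r_i},\qquad I:=\sum_r\frac{y(r)^2}{\ff(r)}.
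\]
The weight will be $\Lambda(n)^2$, restricted to $n\in\A$. The function $\Lambda$ involves only the first $k$ forms. Note that $I\ge y(1)^2\ge1$.

\begin{lemma}\label{l:weight}
For large $x$ we have
\[
\EE\Lambda^2\le I^k\qquad\text{and}\qquad e^\gamma\de\sum_{j=1}^k\EE\bigl(\Lambda^{(j)}\bigr)^2\ge10^{-5}\,T\,I^k .
\]
\end{lemma}
\begin{proof}
Let $\Pi_\nu$ be the sum of $1/\ff(r)$ over the $r$ with no prime factor above $x^{2^{-\nu}}$. By Mertens' theorem,
\[
\Pi_\nu=\prod_{z<p\le x^{2^{-\nu}}}\Bigl(1-\frac1p\Bigr)^{-1}\sim\frac{2^{-\nu}}\de .
\]
The sum of $(\log r)/\ff(r)$ over the same $r$ equals $\Pi_\nu\sum_{z<p\le x^{2^{-\nu}}}(\log p)/p$, which is at most $\Pi_\nu2^{-\nu}\log x$ for large $x$. Hence
\begin{equation}\label{mom1}
A:=\sum_r\frac{y(r)}{\ff(r)}\sim\frac T\de,\qquad \sum_r\frac{y(r)\log r}{\ff(r)}\le\frac{2A}T\log x .
\end{equation}
In the same way,
\[
I\sim\frac1\de\sum_{\nu,\nu'\le T}2^{\min(\nu,\nu')},\qquad
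\sum_r\frac{y(r)^2\log r}{\ff(r)}\le(1+o(1))\frac{\log x}\de\sum_{\nu,\nu'\le T}2^{-|\nu-\nu'|}.
\]
The first double sum lies strictly between $2^T$ and $6\cdot2^T$, and the second is less than $3T$. So for large $x$
\begin{equation}\label{mom2}
I\le\frac{6\cdot2^T}\de,\qquad \sum_r\frac{y(r)^2\log r}{\ff(r)}\le\frac{3T}{2^T}\,I\log x .
\end{equation}

The variable $\psi_{i,p}$ has mean $0$ and variance $1/(p-1)$. Therefore $\EE\psi_{i,r}\psi_{i,r'}=\one(r=r')/\ff(r)$, and
\[
\EE\Lambda^2=\sum_{r_1\cdots r_k\le R}\prod_{i=1}^k\frac{y(r_i)^2}{\ff(r_i)}\le I^k.
\]
When all $X_{j,p}$ vanish, $\psi_{j,r}$ takes the value $1/\ff(r)$. Using orthogonality in the other variables, and $y\ge0$, we get
\[
\EE\bigl(\Lambda^{(j)}\bigr)^2\ge\Biggl(\,\sum_{r_1\cdots r_{k-1}\le\sqrt R}\ \prod_{i=1}^{k-1}\frac{y(r_i)^2}{\ff(r_i)}\Biggr)\Biggl(\,\sum_{r\le\sqrt R}\frac{y(r)}{\ff(r)}\Biggr)^2 .
\]
We have $\log\sqrt R=(\log x)/40$. By \eqref{mom2} and Markov's inequality, the first bracket is at least $(1-120kT2^{-T})I^{k-1}\ge I^{k-1}/2$. By \eqref{mom1}, the second is at least $(1-80/T)A\ge A/2$. Since $e^\gamma>1$ and $k\ge2^T/(480T)$, we conclude that for large $x$
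\[
e^\gamma\de\sum_{j=1}^k\EE\bigl(\Lambda^{(j)}\bigr)^2\ge\frac{e^\gamma\de kA^2}{8I}\,I^k\ge\frac{kT^2}{48\cdot2^T}\,I^k\ge10^{-5}\,T\,I^k.\qedhere
\]
\end{proof}

\subsection{The factor attached to the shifted primes}
Let $0<\tau\le\ve$ and $\de<\tau/4$. We call a positive integer \emph{$\tau$-good} if the product of its distinct prime factors not exceeding $x^\ve$ is at most $x^\tau$.

\begin{lemma}\label{l:minorant}
For $1\le j\le k$ and large $x$ there is a function $G_j$ of the variables $X_{k+j,p}$ alone, of level at most $x^{1/5}$ and with coefficients in $[-1,1]$, such that
\[
\EE G_j\ge\tau,\qquad G_j(n)\le\one\bigl(L_{k+j}(n)\text{ is $\tau$-good}\bigr)\quad(n\in\A).
\]
\end{lemma}
\begin{proof}
Take $\lambda_q^\pm$ from Lemma \ref{l:FL} with $\kappa=1$, $w=x^\ve$ and $w^s=x^{1/10}$. With $q$ restricted to products of primes in $(x^{\tau/4},x^\ve]$, put
\[
\Sigma^\pm:=\sum_q\lambda_q^\pm\prod_{p\mid q}X_{k+j,p},\qquad
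U:=\sum_{z<p\le x^{\tau/4}}\frac{\log p}{\tau\log x}\,X_{k+j,p},
\]
and let $G_j:=\Sigma^--\Sigma^+U$. The two ranges of primes are disjoint, so the claims on the level and on the coefficients hold.

Let $n\in\A$. If $L_{k+j}(n)$ has a prime factor in $(x^{\tau/4},x^\ve]$, then $\Sigma^-(n)\le0\le\Sigma^+(n)$, and hence $G_j(n)\le0$. Otherwise $G_j(n)=1-U(n)$. This is at most $1$, and it is positive only if $L_{k+j}(n)$ is $\tau$-good.

Finally, let $V':=\prod_{x^{\tau/4}<p\le x^\ve}(1-1/p)$, so that $V'\sim\tau/(4\ve)\ge5\tau$. By the choice of $\ve$ we have $\EE\Sigma^-\ge3V'/4$ and $\EE\Sigma^+\le5V'/4$. Moreover, $\EE U\le1/4$ for large $x$, and $U$ is independent of $\Sigma^+$. Thus $\EE G_j\ge7V'/16\ge\tau$.
\end{proof}

\subsection{A uniform lower bound for the number of clusters}

\begin{proposition}\label{p:clusters}
Let $M\ge1$ and $0<\tau\le\ve$. There are $k$, $\de>0$ and $c_0>0$, depending only on $M$ and $\tau$, such that the following holds for every $k$-system and all large $x$.
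\begin{enumerate}
\item[(i)] For at least $c_0xV$ integers $n\in\A$ there are at least $M$ indices $j\le k$ for which $L_j(n)$ is prime and $L_{k+j}(n)$ is $\tau$-good.
\item[(ii)] We have $|\A_\dd|\le2xV/d$ whenever $d$ is squarefree and $d\le x^{1-\ve/2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $T\ge160$ with $10^{-5}T\tau\ge M+2$. This determines $k$. Assertion (ii) follows from Lemma \ref{l:count} once $\de$ is small in terms of $k$.

We apply Lemma \ref{l:transfer} to $\Lambda^2$ and to $\Lambda^2G_j$, whose levels are at most $R^2x^{1/5}\le x^{1/3}$. Write $\Phi\preceq\Psi$ if every coefficient of $\Phi$ is bounded in absolute value by the corresponding coefficient of $\Psi$. This relation is preserved under sums and products. We have $0\le y\le2^{T+1}$ and
\[
1+\frac{1+pX_{i,p}}{p-1}=\frac p{p-1}(1+X_{i,p}),\qquad \prod_{z<p\le x}\frac p{p-1}\le\frac2\de .
\]
It follows that
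\begin{equation}\label{major}
\Lambda\preceq\Bigl(\frac{2^{T+2}}\de\Bigr)^k\prod_{i=1}^k\prod_{z<p\le x}(1+X_{i,p}),\qquad G_j\preceq\prod_{z<p\le x}(1+X_{k+j,p}).
\end{equation}
Since $(1+X_{i,p})^2=1+3X_{i,p}$, taking expectations of the majorants gives
\[
\|\Lambda^2\|+\|\Lambda^2G_j\|\ll_T\de^{-5k-1}.
\]
A monomial of level at most $x$ contains at most $1/\de$ variables. So \eqref{major} also shows that the coefficients are bounded independently of $x$.

Consider
\[
S:=\sum_{n\in\A}\Lambda(n)^2\Bigl(\sum_{j=1}^k\one\bigl(L_j(n)\text{ is prime}\bigr)G_j(n)-M\Bigr).
\]
The functions $\Lambda^{(j)}$ and $G_j$ are independent. Lemmas \ref{l:transfer}, \ref{l:weight} and \ref{l:minorant} therefore give
\[
S\ge xV\Bigl((10^{-5}T\tau-M)I^k+O_T\bigl(\eta\,\de^{-5k-1}\bigr)+o(1)\Bigr).
\]
The first term in the bracket is at least $2$. As $\eta=\exp(-\ve/(4\de))$, we can fix $\de$, in terms of $T$ and $\tau$ only, so that $S\ge xV$ for large $x$.

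A term of $S$ is positive only if $n$ has the property in (i). For $n\in\A$ and large $x$, each $L_i(n)$ is less than $x^2$ and so has at most $2/\de$ prime factors. By \eqref{major} every term of $S$ is then at most
\[
C:=k\,\bigl(2^{T+2}/\de\bigr)^{2k}\,2^{4k/\de}.
\]
So (i) holds with $c_0:=1/C$.
\end{proof}

\section{Choosing the character after the cluster}\label{sec:field}

Let $\ell$ be a prime. In this section $\chi_1,\dots,\chi_E$ are primitive Dirichlet characters of order $\ell$, none of which is a power of another. We assume that every prime dividing one of their conductors divides $W$.

\subsection{Regular sets of primes}
For a set $\cS$ of primes in $(z,x]$, let $d(\cS)$ be the product of its elements, and let
\[
Z(\cS):=\#\{\nu\le E:\ \chi_\nu(p)=1\text{ for all }p\in\cS\}.
\]
We call $\cS$ \emph{regular} if
\begin{equation}\label{regular}
\tfrac12E\ell^{-|\cS|}\le Z(\cS)\le\tfrac32E\ell^{-|\cS|}.
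\end{equation}

\begin{lemma}\label{l:regular}
We have
\[
\sum_{\substack{\cS\text{ not regular}\\ d(\cS)\le x}}\frac{k^{|\cS|}}{d(\cS)}\le\frac{4\de^{-k\ell}}E+o(1).
\]
\end{lemma}
\begin{proof}
Only sizes $b=|\cS|\le1/\de$ occur. Let $Q$ be the product of the conductors, and choose $b$ reduced residue classes modulo $Q$ independently and uniformly at random. If $\nu\neq\nu'$, then the pair $(\chi_\nu,\chi_{\nu'})$ maps $(\ZZ/Q\ZZ)^\times$ onto the group of all pairs of $\ell$-th roots of unity, because $\ell$ is prime and neither character is a power of the other. Hence the $E$ events ``$\chi_\nu$ equals $1$ on all $b$ classes'' are pairwise independent, and each has probability $\ell^{-b}$. The number of those which occur has mean $E\ell^{-b}$ and variance at most $E\ell^{-b}$. By Chebyshev's inequality, it violates \eqref{regular} with probability at most $4\ell^b/E$.

By Mertens' theorem for progressions, the sum of $1/p$ over the primes $z<p\le x$ in a reduced class modulo $Q$ is $\log(1/\de)/\ff(Q)+o(1)$. Each set $\cS$ corresponds to $b!$ ordered $b$-tuples. So our sum is at most
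\[
\sum_{b\le1/\de}\frac{k^b}{b!}\cdot\frac{4\ell^b}E\Bigl(\log\frac1\de\Bigr)^b+o(1)\le\frac{4\de^{-k\ell}}E+o(1).\qedhere
\]
\end{proof}

\subsection{One character for many members of a cluster}
We call a positive integer $A$ \emph{$\chi$-balanced} if $\chi(p^v)=1$ for every prime power $p^v$ which divides $A$ exactly.

\begin{proposition}\label{p:character}
Given $m$ and $\ell$, there are $k$ and $E$ with the following property. Take any $k$-system and any characters $\chi_1,\dots,\chi_E$ as above, and suppose that
\begin{equation}\label{product}
\chi_\nu\bigl(L_{k+j}(n)\bigr)=1\qquad(\nu\le E,\ j\le k,\ n\in\ZZ).
\end{equation}
Then for some $\nu$ there are infinitely many positive integers $n$ such that, for at least $m$ indices $j\le k$, the number $L_j(n)$ is prime and $L_{k+j}(n)$ is $\chi_\nu$-balanced.
\end{proposition}
\begin{proof}
Recall that $J=1/\ve$. Put
\[
M:=3m\ell^J,\qquad\tau:=\frac\ve{4M}.
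\]
Take $k$, $\de$ and $c_0$ from Proposition \ref{p:clusters}, and fix an integer $E>8\de^{-k\ell}/c_0$. All these numbers depend only on $m$ and $\ell$. Now let the system and the characters be given, and let $x$ be large.

We discard $n\in\A$ if there is a set $\cS$ of prime divisors of $L_{k+1}(n)\cdots L_{2k}(n)$ which has $d(\cS)\le x^{1-\ve/2}$ and is not regular. The primes of $\cS$ can be assigned to the $k$ forms in $k^{|\cS|}$ ways. By Proposition \ref{p:clusters}(ii) and Lemma \ref{l:regular}, the number of discarded $n$ is at most
\[
2xV\Bigl(\frac{4\de^{-k\ell}}E+o(1)\Bigr)<c_0xV .
\]
So one of the integers $n$ from Proposition \ref{p:clusters}(i) remains. Fix it, and fix a set $\mathcal J$ of exactly $M$ indices $j$ for which $L_j(n)$ is prime and $L_{k+j}(n)$ is $\tau$-good.

Let $\U$ be the set of primes $p\le x^\ve$ which divide $L_{k+j}(n)$ for some $j\in\mathcal J$. Then $d(\U)\le x^{M\tau}=x^{\ve/4}$. For $j\in\mathcal J$ let $\V_j$ consist of the prime factors of $L_{k+j}(n)$ exceeding $x^\ve$, with the largest one left out. If there is no such factor, then $\V_j$ is empty. Since $L_{k+j}(n)\le x^{1+\ve/4}$, we have
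\[
|\V_j|\le J,\qquad d(\V_j)\le x^{1-3\ve/4},\qquad d(\U\cup\V_j)\le x^{1-\ve/2}.
\]
As $n$ was not discarded, $\U$ and all the sets $\U\cup\V_j$ are regular. Therefore $Z(\U)>0$, and
\[
\sum_{j\in\mathcal J}Z(\U\cup\V_j)\ge\frac M2E\ell^{-|\U|-J}=m\cdot\frac32E\ell^{-|\U|}\ge mZ(\U).
\]
Every character counted on the left is one of the $Z(\U)$ characters which equal $1$ on $\U$. So one of these, say $\chi_\nu$, equals $1$ on $\U\cup\V_j$ for at least $m$ indices $j\in\mathcal J$.

For such a $j$ we have $\chi_\nu(p)=1$ for all prime factors $p$ of $L_{k+j}(n)$ with at most one exception. By \eqref{product}, $\chi_\nu$ also equals $1$ at the remaining prime power. Thus $L_{k+j}(n)$ is $\chi_\nu$-balanced.

We have found a suitable pair $n\in(x,2x]$, $\nu\le E$ for every large $x$. Some value of $\nu$ therefore occurs with infinitely many $n$.
\end{proof}

\section{Solving the problem for norm forms}\label{sec:norm}

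\subsection{From balanced numbers to norms}
A cyclic field $K$ of prime degree $\ell$ corresponds to a group of primitive Dirichlet characters of order $\ell$, and distinct fields correspond to distinct groups. We call a generator $\chi$ of this group a character of $K$. The ramified primes are the divisors of its conductor. Any other prime $p$ splits completely if $\chi(p)=1$, and is inert otherwise. We write $\OO_K$ for the ring of integers.

We use Hasse's norm theorem, which says that a nonzero rational number is a norm from a cyclic field if it is a local norm at every place. We also use that ray class groups are finite, and that each ray class contains infinitely many integral ideals prime to any given nonzero integer. For these facts see \cite[Chapter VI]{Ne}.

\begin{lemma}\label{l:norm}
Let $K$ be cyclic of prime degree $\ell$, with character $\chi$. Let $f$ and $B$ be positive integers, where $f$ is divisible by all ramified primes. Then there is an integer $c>1$, coprime to $fB$, with the following property. If $A$ is a $\chi$-balanced positive integer which is the $\ell$-th power of a unit of $\ZZ_p$ for every $p\mid f$, then $c^\ell A$ is the norm of an element of $\ZZ+f\OO_K$.
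\end{lemma}
\begin{proof}
Choose integral ideals, different from $\OO_K$ and prime to $fB$, which represent the ray classes modulo $f\OO_K$. Let $c$ be the product of their norms. Let $\sigma$ generate the Galois group of $K$.

Every prime $p\mid A$ either splits completely, or is inert and divides $A$ to a power divisible by $\ell$. Hence $A=\Nm\mathfrak a$ for an integral ideal $\mathfrak a$ prime to $f$. For the same reason $A$ is a local norm at all primes $p\nmid f$, as these are unramified. It is a local norm at $p\mid f$ because it is an $\ell$-th power there, and at infinity because it is positive. So $A=\Nm(\beta_0)$ for some $\beta_0\in K$.

For $p\mid f$ write $A=u_p^\ell$ with $u_p\in\ZZ_p^\times$. The element $\beta_0/u_p$ of $K\otimes\QQ_p$ has norm $1$. So it equals $\xi_p/\sigma\xi_p$ for some invertible $\xi_p\in K\otimes\QQ_p$. This is Hilbert's Theorem 90 when $K\otimes\QQ_p$ is a field, and is immediate when $p$ splits. Choose $\xi\in K^\times$ sufficiently close to $\xi_p$ for all $p\mid f$, and put $\beta:=\beta_0\,\sigma\xi/\xi$. Then
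\begin{equation}\label{beta}
\Nm(\beta)=A,\qquad \beta\in u_p+f(\OO_K\otimes\ZZ_p)\quad(p\mid f).
\end{equation}

The fractional ideal $\mathfrak a/(\beta)$ is prime to $f$ and has norm $1$. So only split primes occur in it, and its exponents above each rational prime add up to zero. It therefore equals $\mathfrak b/\sigma\mathfrak b$ for a fractional ideal $\mathfrak b$ prime to $f$. Write $\mathfrak b=(\theta)\mathfrak c$, where $\mathfrak c$ is one of our representatives and $\theta\in1+f(\OO_K\otimes\ZZ_p)$ for all $p\mid f$. The element
\[
\alpha:=c\,\beta\,\theta/\sigma\theta
\]
has norm $c^\ell A$. It generates the ideal $c\,\mathfrak a\,\sigma\mathfrak c/\mathfrak c$, which is integral because $\mathfrak c$ divides $c$. By \eqref{beta} we have $\alpha\in cu_p+f(\OO_K\otimes\ZZ_p)$ for all $p\mid f$. The Chinese remainder theorem now shows that $\alpha\in\ZZ+f\OO_K$.
\end{proof}

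\subsection{The choice of the system}
We next construct one system which meets the local requirements of finitely many fields at once. The modulus $W$ depends on the fields, but the differences of the forms $L_1,\dots,L_k$ do not.

\begin{lemma}\label{l:system}
Given $k$, a prime $\ell$ and an integer $a\ne0$, there is a number $H$ with the following property. Let finitely many cyclic fields $K_\nu$ of degree $\ell$ be given, with characters $\chi_\nu$ and orders $\OO_\nu$. Then there is a $k$-system such that, for all $\nu$ and all $j\le k$:
\begin{enumerate}
\item[(i)] every prime ramified in $K_\nu$ divides $W$, and $\chi_\nu(L_{k+j}(n))=1$ for all $n$;
\item[(ii)] if $L_{k+j}(n)$ is positive and $\chi_\nu$-balanced, then $L_j(n)-a$ is the norm of an element of $\OO_\nu$;
\item[(iii)] $L_1(n)<\dots<L_k(n)\le L_1(n)+H$, and for large $n$ all other integers between $L_1(n)$ and $L_k(n)$ are composite.
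\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_1,\dots,h_k$ be distinct modulo a prime $p$. By Weil's bound \cite[Theorem 11.23]{IK}, the number of residues $b$ for which all $b+h_j$ are nonzero $\ell$-th powers modulo $p$ is $p/\gcd(\ell,p-1)^k+O_{k,\ell}(\sqrt p)$. Fix a prime $p_0\ge\max(4k,\ell,|a|)$ such that this number exceeds $k$ whenever $p>p_0$. Put
\[
P:=\prod_{p\le p_0}p,\qquad s:=\prod_{p\le p_0,\ p\nmid a}p,\qquad h_j:=j\,s^\ell P^3,\qquad H:=h_k .
\]
These numbers do not depend on the fields. For $p>p_0$ the $h_j$ are distinct modulo $p$. So there is a residue $b_p$ such that, for all $j$, $b_p+h_j$ is a nonzero $\ell$-th power modulo $p$ and $b_p+h_j+a\not\equiv0\pmod p$. Since $0<|a|<P^3$, the $2k$ numbers $h_j$, $h_j+a$ are distinct, and $B:=\prod_{i,j\le k}|h_j-h_i+a|$ is not zero.

Now let the fields be given. Choose a multiple $f$ of $P$ which is divisible by all their ramified primes and satisfies $\ZZ+f\OO_{K_\nu}\subset\OO_\nu$ for all $\nu$. Define $c_1,\dots,c_k$ in turn: $c_j$ is the product over $\nu$ of the integers which Lemma \ref{l:norm} provides for $K_\nu$, $f$ and $Bc_1\cdots c_{j-1}$. The $c_j$ exceed $1$, and they are coprime to each other and to $fB$. Finally, consider the integers $h$ between $h_1+a$ and $h_k+a$ which differ from all $h_j$ and all $h_j+a$. Choose for them distinct primes $q_h>H+|a|$ not dividing $fc_1\cdots c_k$.

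We impose on an integer $t$ the congruences
\begin{align*}
t&\equiv s^\ell\pmod{s^\ell P^3},& t&\equiv b_p\pmod p\quad(p\mid f,\ p>p_0),\\
t+h_j&\equiv c_j^\ell\pmod{c_j^{\ell+1}}\quad(j\le k),& t+h&\equiv0\pmod{q_h}\quad(\text{all }h\text{ as above}).
\end{align*}
The moduli are pairwise coprime. Let $W$ be their product, so that the solutions are $t=Wn+t_0$, $n\in\ZZ$. We define
\[
L_j(n):=t+h_j+a,\qquad L_{k+j}(n):=\frac{t+h_j}{(sc_j)^\ell}\qquad(j\le k).
\]
These are pairwise non-proportional polynomials in $n$ with integer coefficients. Their leading coefficients have the same prime divisors as $W$. We check that their values are prime to each $p\mid W$.

If $p\le p_0$, then $L_j(n)\equiv s^\ell+a\not\equiv0\pmod p$, because $p$ divides exactly one of $s$ and $a$. Also $c_j^\ell L_{k+j}(n)\equiv1\pmod{p^3}$. If $p\mid f$ and $p>p_0$, the claim follows from the choice of $b_p$. If $p\mid c_i$, then $p>p_0$ and $t\equiv-h_i\pmod p$. So $L_j(n)\equiv h_j-h_i+a\not\equiv0$ for all $j$, and $t+h_j\equiv h_j-h_i\not\equiv0$ for $j\ne i$, while $L_{k+i}(n)\equiv1\pmod p$. If $p=q_h$, then $t+h_j$ and $t+h_j+a$ are congruent to nonzero integers of absolute value less than $q_h$. Hence we have a $k$-system.

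For every $p\mid f$ the number $L_{k+j}(n)$ is the $\ell$-th power of a unit of $\ZZ_p$. For $p\le p_0$ this holds because $1+p^3\ZZ_p$ consists of $\ell$-th powers. For $p>p_0$ it follows from the choice of $b_p$ and Hensel's lemma. This proves (i). Under the hypothesis of (ii), Lemma \ref{l:norm} shows that $c^\ell L_{k+j}(n)=\Nm(\alpha)$ for a divisor $c$ of $c_j$ and some $\alpha\in\OO_\nu$. Then
\[
L_j(n)-a=(sc_j)^\ell L_{k+j}(n)=\Nm\bigl((sc_j/c)\alpha\bigr),
\]
which proves (ii). As for (iii), every other integer in the range is a multiple of some $q_h$ or of some $c_j^\ell$.
\end{proof}

\subsection{Clusters of shifted norms}
We can now prove the main result.

\begin{theorem}\label{t:main}
Let $m\ge2$, let $\ell$ be a prime, and let $a\ne0$ be an integer. There are numbers $E=E(m,\ell)$ and $H=H(m,\ell,a)$ such that all cyclic fields $K$ of degree $\ell$, with fewer than $E$ exceptions, have the following property. For every order $\OO$ of $K$ there are infinitely many integers $n$ for which $[n,n+H]$ contains at least $m$ primes of the form $\Nm(\alpha)+a$ with $\alpha\in\OO$.
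\end{theorem}
\begin{proof}
Take $k$ and $E$ from Proposition \ref{p:character}, and then $H$ from Lemma \ref{l:system}. Suppose that there are $E$ distinct fields $K_\nu$, with orders $\OO_\nu$ for which the conclusion fails. As the fields are distinct, none of their characters $\chi_\nu$ is a power of another. Take the system which Lemma \ref{l:system} provides for these orders.

By part (i) of that lemma, Proposition \ref{p:character} applies. So for some $\nu$ and infinitely many $n$ there are $m$ indices $j$ for which $L_j(n)$ is prime and $L_{k+j}(n)$ is $\chi_\nu$-balanced. By (ii) these primes belong to $\PP(\OO_\nu,a)$, and by (iii) they lie in $[L_1(n),L_1(n)+H]$. This contradicts the choice of $\OO_\nu$.
\end{proof}

Taking $\ell=2$ and $\OO=\ZZ[\sqrt{-D}]$, we obtain the result stated in the introduction.

\begin{corollary}\label{c:quadratic}
Let $m\ge2$ and $a\neq0$. There are a number $H$ and a finite set $\mathcal E$ of squarefree integers, whose size is bounded in terms of $m$, with the following property. Suppose that $-D$ is not a square and that the squarefree part of $D$ is not in $\mathcal E$. Then the primes $q_1<q_2<\dots$ of the form $u^2+Dv^2+a$ satisfy
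\[
\liminf_{n\to\infty}\,(q_{n+m-1}-q_n)\le H .
\]
\end{corollary}

\begin{remark}
The numbers $E$ and $H$ are effectively computable. They depend only on the constants in Lemma \ref{l:FL} and in Weil's bound, whereas the Bombieri--Vinogradov theorem affects only how large $x$ has to be. The proof gives no bound for the discriminants of the exceptional fields.
\end{remark}

\section{Consecutive primes}\label{sec:consecutive}

The primes found in Theorem \ref{t:main} may be separated by primes outside $\PP(\OO,a)$. If we are content with one field from a given family, this can be avoided.

\begin{theorem}\label{t:consecutive}
Let $m$, $\ell$, $a$ and $H$ be as in Theorem \ref{t:main}. There is an integer $r=r(m,\ell)$ such that every number field with Galois group $(\ZZ/\ell\ZZ)^r$ over $\QQ$ has a subfield $K$ of degree $\ell$ with the following property. For every order $\OO$ of $K$, the set $\PP(\OO,a)$ contains infinitely many strings of $m$ consecutive primes of diameter at most $H$.
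\end{theorem}
\begin{proof}
Let $k$ and $\de$ be as in the proof of Proposition \ref{p:character}, and take $r>2k/\de$. Suppose that every subfield of degree $\ell$ has an order for which the conclusion fails. Apply Lemma \ref{l:system} to all these orders.

By Proposition \ref{p:clusters}, for every large $x$ there is an $n\in\A$ such that at least $m$ of $L_1(n),\dots,L_k(n)$ are prime. By Lemma \ref{l:system}(iii), the primes among these numbers are consecutive primes. The product $L_{k+1}(n)\cdots L_{2k}(n)$ has at most $2k/\de$ prime factors, none of which divides $W$.

The characters of the given field form a vector space of dimension $r$ over $\ZZ/\ell\ZZ$, and each condition $\chi(p)=1$ is one linear equation. So some nontrivial character equals $1$ at all these prime factors. It is a character of a subfield of degree $\ell$, and all the numbers $L_{k+j}(n)$ are balanced for each character of that subfield. By Lemma \ref{l:system}(ii), all primes among the $L_j(n)$ then lie in $\PP(\OO,a)$, where $\OO$ is the order chosen in that subfield. One subfield occurs for arbitrarily large $x$, which is a contradiction.
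\end{proof}

\end{document}
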